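# The birth of a cut without Riemann–Hilbert problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mo's theorem on the correlation kernel of a unitary ensemble at a point where a new interval of spectrum appears. It covers every order of criticality and both sides of the transition. The proof uses an upper bound for weighted polynomials, one family of test polynomials, and the reproducing property. It needs no regularity assumption on the existing interval of spectrum.

## 1. The theorem

### Setting

Let $V$ be real analytic on $\mathbb R$, with $V(x)/\log(1+x^2)\to+\infty$ as $|x|\to\infty$. The correlation kernel $K_{n,N}$ of the $n\times n$ Hermitian ensemble with weight $e^{-N\operatorname{tr}V}$ is the reproducing kernel of
$$\mathcal H=\{p\,e^{-NV/2}:\ p\in\mathbb C[x],\ \deg p<n\}\subset L^2(\mathbb R).$$
Likewise, $K^\nu_m$ denotes the reproducing kernel of
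$$\mathcal H^\nu_m=\{p(\xi)\,e^{-\xi^{2\nu}/2}:\ \deg p<m\},\qquad K_0^\nu=0 .$$

For $t>0$, let $\mu_t$ be $t$ times the equilibrium probability measure of $V/t$. For a suitable constant $\ell_t$, the effective potential
$$E_t(x)=V(x)+\ell_t-2\int\log|x-s|\,d\mu_t(s)$$
is nonnegative on $\mathbb R$ and vanishes on $\operatorname{supp}\mu_t$ [ST]. Write $\mu=\mu_1$ and $E=E_1$.

**Assumption.** The support of $\mu$ is $I=[-2,2]$. The only zero of $E$ outside $I$ is a point $x^*>2$, and its order is $2\nu$.

For $z\notin I$, let $w=w(z)$ be the solution of $z=w+1/w$ with $|w|<1$. If $\omega$ is the arcsine probability measure on $I$, then
$$\phi(z):=\int\log|z-s|\,d\omega(s)=-\log|w(z)| .$$

**Theorem.** *The density of $\mu$ is*
$$\rho(x)=\frac1{2\pi}\sqrt{4-x^2}\;Q(x)(x-x^*)^{2\nu-1},\qquad x\in I,$$
*where $Q$ is real analytic on $\mathbb R$ and $Q(x^*)>0$. Put*
$$a=\Big(\frac{Q(x^*)\sqrt{(x^*)^2-4}}{2\nu}\Big)^{1/(2\nu)},\qquad \varepsilon=\frac1{a\,n^{1/(2\nu)}},\qquad t=\frac nN .$$
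*As $n,N\to\infty$, the following limits hold locally uniformly in $\xi,\xi'\in\mathbb R$.*

**(a)** *Suppose that $\frac{n}{\log n}(t-1)\to U_+\in(0,\infty)$ and that $u=2\nu\phi(x^*)U_+\notin\mathbb Z+\frac12$. With $m=\lfloor u+\frac12\rfloor$,*
$$\varepsilon\,K_{n,N}(x^*+\varepsilon\xi,\ x^*+\varepsilon\xi')\to K^\nu_m(\xi,\xi').$$

**(b)** *Suppose that $n\le N$ and $n^{1-1/(2\nu)}(t-1)\to\kappa\in(-\infty,0]$. With $c_*=\frac N2E_t(x^*)$ and $\tau=2\kappa\big/\big(a\sqrt{(x^*)^2-4}\big)$,*
$$e^{2c_*}K_{n,N}(x^*+\varepsilon\xi,\ x^*+\varepsilon\xi')\to\frac1{8\pi}\Big(\frac1{x^*-2}-\frac1{x^*+2}\Big)\,e^{-(\xi^{2\nu}+\xi'^{2\nu})/2}\,e^{\tau(\xi+\xi')/2}.$$

### Relation to Mo's statement

This is Theorem 1.1 of [Mo]. Our $a$, $m$, $c_*$ are his $\varphi(x^*)$, $\bar u$, $c_{x^*}$, and his endpoints $\alpha_t,\beta_t$ tend to $-2,2$. For $n\le N$ he assumes $n^k(t-1)\to U_-\le0$ for some $k\ge1-\frac1{2\nu}$. This gives $\kappa=U_-$ when $k=1-\frac1{2\nu}$, and $\kappa=0$ otherwise.

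We have corrected three slips in the statement as it appears on arXiv.

1. The scaling in (a) is printed with $\frac{\log n}{n}$ in place of $\frac n{\log n}$. That is incompatible with $t\to1$, and Mo's proof uses the scaling above.
2. The factor in (b) is printed as $e^{c_*}$. The last display of Mo's proof has $e^{2c_*}$.
3. The factor $e^{\tau(\xi+\xi')/2}$ is omitted. It equals $1$ unless $k=1-\frac1{2\nu}$ and $U_-<0$. It is present in Mo's local parametrix and is dropped in his final step.

### Previous work and what is new

Eynard [Ey] predicted the phenomenon. Three proofs appeared in November 2007: Claeys [Cl] for $\nu=1$, Mo [Mo] for all $\nu$, and Bertola and Lee [BL] for all $\nu$, working mainly with a step perturbation of $V$. These are the only proofs of the kernel limit that I know.

All three apply nonlinear steepest descent to a $2\times2$ Riemann–Hilbert problem. They need a global parametrix, Airy parametrices at the edges, a parametrix at $x^*$, and small-norm theory. Claeys and Mo also construct modified equilibrium measures for $t>1$.

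**The new contribution is a proof that uses none of this.** After a normalisation, weighted polynomials of norm one become uniformly bounded analytic functions near $x^*$. In (a), rescaling multiplies the $j$-th Taylor coefficient by $\varepsilon^{j+1/2-u+o(1)}$, so exactly the degrees $j<u-\frac12$ survive. In (b), the constant is a value of the Szegő kernel of $\mathbb C\setminus I$.

The hypotheses are also weaker. Mo assumes $Q\neq0$ on $(-2,2)$, and his proof requires $Q(\pm2)\ne0$. We use neither condition. (Bertola and Lee remark that singular edges can be handled with other parametrices.) We do not obtain error rates or the transition at half-integer $u$, which are treated in [Cl, BL]. Neither is part of Mo's theorem.

The tools have precedents:

- Comparing polynomials with a Hardy space goes back to Szegő and Widom [Wi].
- Discretising an equilibrium measure is standard in weighted approximation [To].
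- Correcting an approximate polynomial by solving a $\bar\partial$ equation is used for planar ensembles in [HW, BGNW]. We use an explicit formula in place of Hörmander's estimate.
- Our approximate polynomial is a scalar version of the usual opening of lenses; compare [MM].
- Compactness arguments for reproducing kernels were used by Lubinsky [Lu].

Strong asymptotics for varying weights on an interval can also be obtained without Riemann–Hilbert problems [To, DY]. We do not use those theorems, or any other asymptotic result on orthogonal polynomials.

## 2. Normalisation

Besides textbook analysis, we use two classical facts about equilibrium measures. Mo also takes both as background.

**(F1)** [DKM] The measure $\mu_t$ has density $\frac1\pi\sqrt{\max(q_t,0)}$ on $\mathbb R$, where $q_t$ is the real analytic function
$$q_t(x)=\int\frac{V'(x)-V'(s)}{x-s}\,d\mu_t(s)-\frac{V'(x)^2}4 .$$

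**(F2)** [BR] If $t\le1$, then $\mu_t\le\mu$.

Throughout, $c$ and $C$ denote positive constants independent of $n$ and $N$, and $N$ is large. Subscripts $\pm$ denote boundary values on $I$ from above and below.

### The formula for the density

By (F1), $\rho$ is Hölder continuous. Hence $\mathcal C(z)=\int d\mu(s)/(z-s)$ is bounded and has continuous boundary values. Differentiating $E=0$ on $I$ and using Plemelj's formula gives $V'-2\mathcal C_\pm=\pm2\pi i\rho$. So
$$R(z)=\frac{V'(z)-2\mathcal C(z)}{\sqrt{z^2-4}}$$
has no jump across $(-2,2)$, where it equals $2\pi\rho/\sqrt{4-x^2}$. Its singularities at $\pm2$ are $O(|z\mp2|^{-1/2})$ and therefore removable. Thus $R$ is real analytic on $\mathbb R$.

For $x>2$ we have $E'=R\sqrt{x^2-4}$. Since $E\ge0$ has a zero of order $2\nu$ at $x^*$, it follows that $R=Q\cdot(x-x^*)^{2\nu-1}$ with $Q(x^*)>0$. This proves the first assertion of the theorem. It also gives $E(x)\sim a^{2\nu}(x-x^*)^{2\nu}$ as $x\to x^*$, so that
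$$NE(x^*+\varepsilon\xi)\to\xi^{2\nu}\quad\text{locally uniformly.}\tag{1}$$

### A polynomial that records the zeros of the density

Let $D$ be the monic polynomial whose zeros are those of $q_1$ in $I$, with multiplicity. Then $D(\pm2)=0$ and $q_1\ge c|D|$ on $I$. Put
$$B(w)=w^{\deg D}\,D(w+1/w).$$
This is a polynomial with all its zeros on the unit circle. Under Mo's hypotheses, $D=z^2-4$ and $B=(1-w^2)^2$.

### The comparison function

Define a measure $\sigma$ of mass $n$ on $I$, and a constant $\ell$, by
$$\text{(a)}\quad\sigma=N\mu+(n-N)\omega,\ \ \ell=\ell_1;\qquad\qquad\text{(b)}\quad\sigma=N\mu_t,\ \ \ell=\ell_t .$$
Set
$$G(z)=\exp\Big(\int\log(z-s)\,d\sigma(s)-\frac{N\ell}2\Big),\qquad W(x)=|G(x)|^2e^{-NV(x)} .$$
Then $W=e^{-NE+2(n-N)\phi}$ in case (a), and $W=e^{-NE_t}$ in case (b).

Because $n$ is an integer, $G$ is analytic and zero-free on $\mathbb C\setminus I$. It is positive on $(2,\infty)$ and grows like $z^n$. Its modulus is continuous and positive on $\mathbb C$. Its boundary values are $G_\pm=|G|e^{\pm i\theta}$, where $\theta(x)=\pi\sigma([x,2])$. We need two more properties.

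**(G1)** If $|z-z'|\le N^{-2}$, then $|G(z)|\le C|G(z')|$.

Indeed, $N^{-1}\log|G|$ is Hölder continuous of exponent $\frac12$, uniformly in $N$. This holds for $\phi$, and for the potential of any measure on $I$ with density at most $\max\rho$.

**(G2)** We have $W\le1$ on $I$ and $W=1$ on $\operatorname{supp}\sigma$. For some constant $C_0$, at points of $I$ where $|D|\ge C_0N^{-1/2}$, the density of $\sigma$ is at least $cN|D|^{1/2}$ and $W=1$.

In case (a) this is immediate. In case (b), $\mu-\mu_t$ is a positive measure of mass $1-t\le CN^{-1/2}$. Hence (F1) gives $q_t\ge c|D|-CN^{-1/2}$ on $I$, and (G2) follows.

To each $\psi=pe^{-NV/2}\in\mathcal H$ we associate $f=p/G$. This function is analytic off $I$ and vanishes at infinity, and
$$\psi=f\sqrt W\ \text{ on }(2,\infty),\qquad e^{\mp i\theta}\psi=f_\pm\sqrt W\ \text{ on }I .\tag{2}$$
Let $\Delta$ be the open disc with centre $x^*$ and radius $(x^*-2)/2$, and put $w_*=w(x^*)$.

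## 3. Two lemmas

Both lemmas hold in both cases of the theorem.

**Lemma 1 (upper bound).** *Uniformly over $\psi\in\mathcal H$ with $\|\psi\|\le1$, we have $|f|\le C$ on $\Delta$, and*
$$B(w_\pm)^3\,\big(f_\pm-e^{\mp i\theta}\psi\big)=O(N^{-1/2})\quad\text{on }I.\tag{3}$$

*Proof.* We first prove the crude bound $\sup|f|\le CN$. The function $|f|$ is continuous on $\mathbb C$, subharmonic off $\operatorname{supp}\sigma$, and zero at infinity. So it attains its maximum at some $x_0\in\operatorname{supp}\sigma$, where $|f(x_0)|=|\psi(x_0)|$.

By (G1), $|p(z)|\le C|p(x_0)|$ for $|z-x_0|\le N^{-2}$. Cauchy's estimate for $p'$ then gives $|p(x)|\ge\frac12|p(x_0)|$ for $|x-x_0|\le cN^{-2}$. On this interval $e^{-NV}$ varies by a bounded factor. Hence $1\ge\|\psi\|^2\ge cN^{-2}|f(x_0)|^2$, which is the crude bound.

By (2), the left side of (3) has modulus $|D|^3\,|f|\,(1-\sqrt W)$. By (G2), this vanishes unless $|D|\le C_0N^{-1/2}$, and in that case it is $O(N^{-3/2}\cdot N)$. This proves (3).

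It follows that both boundary values of $B(w)^3f$ are bounded in $L^2(I)$. Cauchy's formula
$$B(w(z))^3f(z)=\frac1{2\pi i}\int_I\frac{B(w_+)^3f_+-B(w_-)^3f_-}{x-z}\,dx$$
now bounds $f$ on $\Delta$, since $|B(w)|\ge c$ there. ∎

**Lemma 2 (test polynomials).** *Fix an integer $M\ge1$ and put $L=4M+17$. Fix a polynomial $F(w)$ divisible by $wB(w)^L$. Then there are polynomials $p$ of degree less than $n$ such that, uniformly on $\mathbb R$,*
$$p=O(N^{-M}|G|)+\begin{cases}G\,F(w)&\text{on }\mathbb R\setminus I,\\ G_+F(w_+)+G_-F(w_-)&\text{on }I.\end{cases}\tag{4}$$

*Proof.* We write down a smooth, nearly analytic function satisfying (4), and then correct it to a polynomial.

*Step 1: a smooth approximation.* Put $\delta=N^{-1/4}$ and $\eta=N^{-1/2}$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $z=x+iy\notin I$, define
$$A=\chi_0\cdot\Big[G\,F(w)+\chi_1\frac{e^{NV}}{G}F(1/w)\Big],$$
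where
$$\chi_0=1-\chi(|D(z)|/\delta),\qquad\chi_1=\chi(y/\eta)\,\mathbf 1_{\{|x|<2\}} .$$
The second term involves $V$ only in a thin rectangle around $I$, where $V$ is analytic.

Consider a point $z$ with $|x|\le2$, $|y|\le2\eta$ and $|D(z)|\ge\delta$. Since $\eta=o(\delta)$, we have $|D|\ge\delta/2$ on $[x-\eta,x+\eta]$. Since $D(\pm2)=0$, this interval lies inside $(-2,2)$. By (G2), $W=1$ on it, and its $\sigma$-mass is at least $cN\delta^{1/2}\eta=cN^{3/8}$. Also $\operatorname{Re}V(z)=V(x)+O(1/N)$. Therefore
$$\Big|\frac{e^{NV(z)}}{G(z)^2}\Big|\le C\,\frac{|G(x)|^2}{|G(z)|^2}=C\exp\Big(-\int\log\Big(1+\frac{y^2}{(x-s)^2}\Big)d\sigma(s)\Big).\tag{5}$$
The right side is at most $C$, and it is at most $Ce^{-cN^{3/8}}$ when $|y|\ge\eta$.

The function $A$ extends smoothly to $\mathbb C$. It vanishes on the open set $\{|D|<\delta\}$, which contains the vertical segments where $\chi_1$ jumps. Near a point of $I$ with $|D|\ge\delta$, we have $\chi_1=1$, $G_+G_-=e^{NV}$ and $w_+w_-=1$. There the bracket has the boundary value $G_+F(w_+)+G_-F(w_-)$ from both sides, so it continues analytically across $I$.

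Where $\chi_0$ is not locally equal to $1$, we have $|D|\le2\delta$, and so $|F(w)|+|F(1/w)|\le C\delta^L$. Thus $A$ satisfies (4). Moreover, $\bar\partial A$ comes only from the two cutoffs and is supported in a fixed disc. By (5),
$$|\bar\partial A|\le C\big(\delta^{L-1}+\eta^{-1}e^{-cN^{3/8}}\big)|G|\le CN^{-M-4}|G| .\tag{6}$$
Finally, $A=O(|z|^{n-1})$ at infinity, because $F(0)=0$.

*Step 2: polynomials comparable to $G$.* Choose $s_1,\dots,s_n\in I$ with $\sigma([-2,s_j])=j-\frac12$, and put $P(z)=e^{-N\ell/2}\prod_j(z-s_j)$. The distribution functions of $\sigma$ and of the counting measure of the $s_j$ differ by at most $\frac12$, and they agree off $I$. Integration by parts gives
$$\big|\log|P(z)/G(z)|\big|\le\frac12\int_I\frac{ds}{|z-s|}\le\log(5N^2)\qquad\text{if }|\operatorname{Im}z|\ge N^{-2}.$$
Let $P^\pm(z)=P(z\pm iN^{-2})$. Since $|G(x+iy)|$ increases with $|y|$, and by (G1),
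$$|P^\pm(\zeta)|\ge cN^{-2}|G(\zeta)|\quad(\pm\operatorname{Im}\zeta\ge0),\qquad|P^\pm(x)|\le CN^2|G(x)|\quad(x\in\mathbb R).\tag{7}$$

*Step 3: the correction.* With $d^2\zeta$ denoting area measure, put
$$v(z)=\sum_\pm\frac{P^\pm(z)}\pi\int_{\pm\operatorname{Im}\zeta>0}\frac{\bar\partial A(\zeta)}{P^\pm(\zeta)}\,\frac{d^2\zeta}{z-\zeta}.$$
The function $v$ is continuous and is $O(|z|^{n-1})$ at infinity. Since $1/(\pi z)$ is a fundamental solution of $\bar\partial$, we have $\bar\partial v=\bar\partial A$. So $p=A-v$ is entire and $O(|z|^{n-1})$, that is, a polynomial of degree less than $n$. By (6) and (7), $|v|\le CN^{-M}|G|$ on $\mathbb R$. Hence $p$ satisfies (4). ∎

## 4. Proof of (a)

### The weight

Here $W=e^{-NE+2(n-N)\phi}$ and $n-N\sim U_+\log n$. Hence
$$\Lambda:=\sqrt{\varepsilon W(x^*)}=\varepsilon^{1/2-u+o(1)}.$$
Since $m-\frac12<u<m+\frac12$,
$$\Lambda\varepsilon^m\to0,\qquad\Lambda\varepsilon^{m-1}\ge N^c.\tag{8}$$

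Let $J=\Delta\cap\mathbb R$ and $\Theta_N(\xi)=\sqrt{W(x^*+\varepsilon\xi)/W(x^*)}$. On $J$, the function $\phi$ is Lipschitz and $E\ge c(x-x^*)^{2\nu}$. Also $(n-N)\varepsilon\to0$. Together with (1), this gives
$$\Theta_N(\xi)\to e^{-\xi^{2\nu}/2}\ \text{ locally uniformly},\qquad\Theta_N(\xi)\le Ce^{-c\xi^2}\ \text{ if }x^*+\varepsilon\xi\in J.\tag{9}$$

Away from $x^*$ we have
$$\int_{\mathbb R\setminus J}W\,dx\le N^{o(1)}.\tag{10}$$
To see this, fix $\gamma>0$. On the bounded set $\{\phi<\gamma\}$ we have $W\le N^{C\gamma}$, with $C$ independent of $\gamma$. On the rest of $\mathbb R\setminus J$, the ratio $E/\phi$ is continuous, positive, and tends to infinity with $|x|$. It is therefore bounded below by a positive constant. So for large $N$ we have $W\le e^{-2\phi}$ there, and $e^{-2\phi}$ is integrable. Since $\gamma$ is arbitrary, (10) follows.

### The rescaled space converges

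The map $T\psi(\xi)=\sqrt\varepsilon\,\psi(x^*+\varepsilon\xi)$ is unitary on $L^2(\mathbb R)$. The reproducing kernel $\widetilde K_N$ of $T\mathcal H$ is the left side of (a). By (2),
$$T\psi(\xi)=\Lambda f(x^*+\varepsilon\xi)\,\Theta_N(\xi)\qquad\text{if }x^*+\varepsilon\xi\in J.$$

**(i)** *Every $L^2$-bounded sequence $h_N\in T\mathcal H$ has a subsequence converging locally uniformly to an element of $\mathcal H^\nu_m$.*

By Lemma 1, Taylor's formula and (8), we have $h_N=(\pi_N+o(1))\Theta_N$ locally uniformly, where $\pi_N$ is a polynomial of degree less than $m$. By (9), the $\pi_N$ are bounded in $L^2(-1,1)$. They lie in a fixed finite-dimensional space, so a subsequence converges.

**(ii)** *Every $h\in\mathcal H^\nu_m$ is the limit, in $L^2(\mathbb R)$ and locally uniformly, of a sequence $h_N\in T\mathcal H$.*

It suffices to treat $h=\xi^je^{-\xi^{2\nu}/2}$ with $0\le j<m$. Apply Lemma 2 with $M=m$ and $F=c_j\,wB(w)^L(w-w_*)^j$. Choose the constant $c_j$ so that $F(w(x))=(x-x^*)^j(1+O(|x-x^*|))$ on $J$. Put $h_N=(\Lambda\varepsilon^j)^{-1}T(pe^{-NV/2})$.

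If $x^*+\varepsilon\xi\in J$, then
$$h_N(\xi)=\big(\xi^j(1+O(\varepsilon|\xi|))+O(\varepsilon^{-j}N^{-m})\big)\,\Theta_N(\xi),$$
and $\varepsilon^{-j}N^{-m}\to0$. By (9), this part of $h_N$ converges to $h$ locally uniformly and in $L^2$. Since $|p|\le C|G|$ on $\mathbb R$, the remaining part has squared norm at most
$$C(\Lambda\varepsilon^j)^{-2}\int_{\mathbb R\setminus J}W\,dx .$$
This tends to $0$ by (8) and (10).

### The kernels converge

Let $\xi_N'\to\xi'$ and $k_N=\widetilde K_N(\cdot,\xi_N')$. By (i), evaluation at $\xi_N'$ is uniformly bounded on the unit ball of $T\mathcal H$, so $\|k_N\|\le C$. By (i) again, every subsequence of $(k_N)$ has a further subsequence converging locally uniformly, and hence weakly in $L^2$, to some $k\in\mathcal H^\nu_m$. For $h$ and $h_N$ as in (ii),
$$\langle h,k\rangle=\lim\langle h_N,k_N\rangle=\lim h_N(\xi_N')=h(\xi').$$
So $k=K^\nu_m(\cdot,\xi')$. As the convergent sequence $\xi'_N$ was arbitrary, (a) follows. ∎

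## 5. Proof of (b)

### The weight

Now $W=e^{-NE_t}$, so $W(x^*)=e^{-2c_*}$. We have
$$E_t(x)-E(x)=\ell_t-\ell_1+2(1-t)\int\log|x-s|\,d\lambda_t(s),\qquad\lambda_t=\frac{\mu-\mu_t}{1-t},\tag{11}$$
with the convention $\lambda_1=\omega$. By (F2), $\lambda_t$ is a probability measure on $I$.

The function $E_t-E$ is nonnegative at $\pm2$, and by (11) it does not decrease as $x$ moves away from $I$. So $W\le e^{-NE}$ off $I$. With (G2) and dominated convergence, this gives
$$\sqrt W\to\mathbf 1_I\quad\text{in }L^2(\mathbb R).\tag{12}$$

Next, $\lambda_t\to\omega$ weakly. (This is needed only when $\kappa\ne0$.) By (11), the potential of $\lambda_t$ is constant on $\operatorname{supp}\mu_t$. By (G2), this support eventually contains any given compact subset of $I\setminus\{D=0\}$. Weak convergence of measures on $I$ implies $L^1(I)$ convergence of their potentials, so any weak limit point $\lambda$ has a potential that is constant almost everywhere on $I$.

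Integrate this potential against $T_j(x/2)\,d\omega(x)$, where $T_j$ is the Chebyshev polynomial of degree $j\ge1$. The classical identity
$$\int T_j(x/2)\log|x-s|\,d\omega(x)=-T_j(s/2)/j\qquad(s\in I)$$
gives $\int T_j(s/2)\,d\lambda(s)=0$ for all $j\ge1$. Hence $\lambda=\omega$.

Finally, $N(t-1)\varepsilon\to\kappa/a$ and $\int(x^*-s)^{-1}d\omega(s)=((x^*)^2-4)^{-1/2}$. So (1) and (11) give
$$e^{2c_*}\,W(x^*+\varepsilon\xi)\to e^{-\xi^{2\nu}+\tau\xi}\quad\text{locally uniformly.}$$
The constant in (b) equals $1/(2\pi((x^*)^2-4))$. It therefore remains to prove that, for real $x_N,x_N'\to x^*$,
$$\frac{K_{n,N}(x_N,x_N')}{\sqrt{W(x_N)W(x_N')}}\to\frac1{2\pi((x^*)^2-4)} .\tag{13}$$

### The Hardy space of the slit plane

The map $w$ identifies $\overline{\mathbb C}\setminus I$ with the unit disc, and the two sides of $I$ with the unit circle. We now regard functions on these sets as functions of $w$.

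Let $\mathcal L$ be the $L^2$ space of the two sides of $I$, with inner product $\int_I(g_+\overline{h_+}+g_-\overline{h_-})\,dx$. Since $|dx|=|1-w^2|\,|dw|$, the map $g\mapsto g\sqrt{1-w^2}/w$ is unitary from $\mathcal L$ onto $L^2(|dw|)$. Let $\mathcal S\subset\mathcal L$ be the preimage of the Hardy space $H^2$. It contains every bounded analytic function on the disc that vanishes at $0$.

The reproducing kernel of $H^2$ at $w_*$ is $1/(2\pi(1-w_*w))$. So the reproducing kernel $S$ of $\mathcal S$ at $w_*$ satisfies
$$S(w_*)=\frac{w_*^2}{2\pi(1-w_*^2)^2}=\frac1{2\pi((x^*)^2-4)} .\tag{14}$$

We use two standard properties.

- **(H1)** If $g\in\mathcal L$ and $B^3g\in\mathcal S$, then $g\in\mathcal S$.
- **(H2)** For each $L$, the polynomials divisible by $wB^L$ are dense in $\mathcal S$.

To check them, let $b=B^3$ or $b=B^L\sqrt{1-w^2}$, and put $b_r(w)=b(rw)$ for $0<r<1$. Then $1/b_r$ is analytic on the closed disc. As $r\uparrow1$, the quotient $b/b_r$ tends to $1$ almost everywhere on the circle. It stays bounded, because $|1-\zeta|\le2|1-r\zeta|$ for $|\zeta|\le1$. The first choice of $b$ gives $g=\lim bg/b_r\in\mathcal S$, which is (H1). The second shows that $bH^2$ is dense in $H^2$. Since polynomials are dense in $H^2$, this gives (H2).

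### Proof of (13)

Let $\psi_N=K_{n,N}(\cdot,x_N')/\sqrt{W(x_N')}$, and let $f_N$ be its associated function. By (2), the left side of (13) is the value of $f_N$ at $z=x_N$. Also
$$\langle\psi,\psi_N\rangle=(p/G)(x_N')\qquad\text{for every }\psi=pe^{-NV/2}\in\mathcal H.\tag{15}$$
Lemma 1 therefore gives $\|\psi_N\|\le C$. Define $g_N\in\mathcal L$ by $(g_N)_\pm=e^{\mp i\theta}\psi_N$. This sequence is bounded. Pass to any subsequence along which it converges weakly, say to $g$.

By (3), the functions $B^3f_N\in\mathcal S$ converge weakly to $B^3g$. Hence $B^3g\in\mathcal S$, and $g\in\mathcal S$ by (H1).

Now take $F$ and $p$ as in Lemma 2, with $M=1$. By (4) and (12),
$$pe^{-NV/2}-\mathbf 1_I\,\big(e^{i\theta}F(w_+)+e^{-i\theta}F(w_-)\big)\to0\quad\text{in }L^2(\mathbb R).$$
Inserting this into (15) and using (4) at $x_N'$, we obtain
$$F(w_*)=\lim\,\langle pe^{-NV/2},\psi_N\rangle=\lim\,\langle F,g_N\rangle_{\mathcal L}=\langle F,g\rangle_{\mathcal L}.$$
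By (H2), $g=S$.

The limit does not depend on the subsequence. So $B^3f_N\to B^3S$ weakly in $\mathcal S$, and hence locally uniformly in the disc. Since $w(x_N)\to w_*$ and $B(w_*)\ne0$, the left side of (13) tends to $S(w_*)$. By (14), this proves (13) and completes the proof of the theorem. ∎

**Remark.** Comparing (11) at $x^*$ and at $2$ gives $c_*\ge(N-n)\log\frac{x^*+2}4$. So when $n<N$, the limit in (b) fails if $e^{2c_*}$ is replaced by $e^{c_*}$. The second correction in Section 1 is therefore necessary. So is the third whenever $\kappa<0$, since then $\tau\neq0$.
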